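\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\CS}{\mathcal{C}(S)}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Closest points on a pseudo-Anosov axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rafi and Verberne found word metrics on the pure mapping class group of the five-times punctured sphere in which a pseudo-Anosov quasi-axis is not strongly contracting: arbitrarily large balls miss the quasi-axis and yet have projections of at least logarithmic diameter. We give a short proof of their theorem. We choose the pseudo-Anosov map $\phi$ in the kernel of their homomorphism to $\ZZ$. A single telescoping identity then produces an element for which $\id,\phi,\dots,\phi^k$ are all closest points of $\langle\phi\rangle$. The proof works for every parameter $n\geq 2$ in their family of generating sets, whatever the constants of the projection.
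\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be the sphere with five punctures and let $\Map(S)$ be its pure mapping class group. Masur and Minsky described word metrics on mapping class groups, up to bounded multiplicative and additive error, by means of curve graphs \cite{MM1,MM2}. Rafi and Verberne \cite{RV} showed that actual geodesics can behave quite differently from what this description suggests. The purpose of this paper is to give a simpler proof of their results.

We first recall their generating sets. Place the punctures $p_i$, $i\in\ZZ_5$, in cyclic order on the equator. Let $\alpha_i$ be the boundary of a thin neighborhood of the equatorial arc $[p_{2i},p_{2i+1}]$, and let $a_i$ be the Dehn twist about $\alpha_i$. These five twists generate $\Map(S)$. The curves $\alpha_i$ and $\alpha_{i+1}$ are disjoint, so $a_i$ and $a_{i+1}$ commute. For an integer $n\geq2$, set
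\[
\Sn=\big\{\,a_i,\ s_{i,j} \;:\; i\in\ZZ_5,\ j=i\pm1\,\big\},
\qquad\text{where}\qquad s_{i,j}=a_i^{\,n}a_j^{-1}.
\]
We write $\norm{f}$ for the word length with respect to $\Sn$, and $d(f,g)=\norm{f^{-1}g}$. Balls $B(w,r)$ are closed. The \emph{shadow} of $f\in\Map(S)$ is the vertex $f(\alpha_1)$ of the curve graph $\CS$. The following is \cite[Theorem 1.1]{RV}, extended to all $n\geq 2$.

\begin{theorem}\label{Thm:Shadow}
Let $n\geq2$. Given $K,C>0$, some geodesic segment in $(\Map(S),d)$ has a shadow which is not a reparametrized $(K,C)$--quasi-geodesic in $\CS$.
\end{theorem}

The main theorem of \cite{RV} concerns projections to the axis of a pseudo-Anosov map. We use the terminology of that paper.

\begin{definition}
A \emph{quasi-axis} of a pseudo-Anosov map $\phi$ is a bi-infinite geodesic in $(\Map(S),d)$ that is preserved by a non-trivial power of $\phi$. For $A\subset\Map(S)$, a map $\Proj\colon\Map(S)\to A$ is a \emph{$(d_1,d_2)$--projection} if
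\[
d\big(\Proj(f),g\big)\leq d_1\,d(f,g)+d_2
\qquad\text{for all } f\in\Map(S),\ g\in A .
\]
The set $A$ is \emph{strongly contracting} if, for some such projection, the balls disjoint from $A$ have images of uniformly bounded diameter.
\end{definition}

Pseudo-Anosov axes are strongly contracting in Teichm\"uller space, by work of Minsky \cite{Mi}. Calvez and Wiest proved the same in braid groups modulo their centers, with Garside generators \cite{CW}. For an arbitrary word metric on a mapping class group, Duchin and Rafi proved a weaker contraction property, in which the ball is first shrunk by a fixed factor \cite{DR}. Arzhantseva, Cashen and Tao asked whether the strong property holds, since it would imply growth tightness \cite{ACT}. (Ding and Yang have recently obtained growth tightness without it \cite{DY}.) Rafi and Verberne showed that the strong property can fail \cite[Theorem 1.3]{RV}. We prove their theorem in the following form.

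\begin{theorem}\label{Thm:Main}
Let $n\geq2$. The mapping class
\[
\phi=a_1^{-1}a_2^{-1}a_3\,a_4
\]
is pseudo-Anosov. For every $d_1,d_2>0$, there are elements $w_k\in\Map(S)$ and radii $r_k>0$, with $r_k\to\infty$, that have the following property. For every quasi-axis $A$ of $\phi$, every $(d_1,d_2)$--projection $\Proj\colon\Map(S)\to A$ and every $k$, the ball $B(w_k,r_k)$ misses $A$ and
\[
\diam\Big(\Proj\big(B(w_k,r_k)\big)\Big)\geq\frac{\log r_k}{5\log n}.
\]
\end{theorem}

The statement in \cite{RV} asserts this for some pseudo-Anosov map, some $n$ depending on $d_1$ and $d_2$, and some positive constant in place of $1/(5\log n)$. It is therefore contained in Theorem~\ref{Thm:Main}. The map used in their proof is $a_5a_4a_3a_2a_1$, about which we make no new claim. Quasi-axes always exist \cite[Section 5]{RV}, although our proof does not depend on this and applies equally to $A=\langle\phi\rangle$.

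\subsection*{Outline of proof}
Two ideas are taken from \cite{RV}. The first is that a homomorphism $h\colon\Map(S)\to\ZZ$ with $h(a_i)=1$ shows that positive words in the $s_{i,j}$ are geodesics. The second is that such words telescope as the indices run around $\ZZ_5$.

What we add is the choice of $\phi$ with $h(\phi)=0$. In \cite{RV}, the function $h$ grows along the axis. One must then estimate the position of an unknown closest point, construct a second geodesic ending near the identity, and take $n$ large in terms of $d_1$ and of a translation length in $\CS$. When $h$ vanishes on $\langle\phi\rangle$, these steps disappear: \emph{every} power of $\phi$ that is joined to a point $w$ by a positive word is a closest point to $w$. The mixed signs also make $\phi$ an instance of Thurston's construction, so no train track is needed.

In Section~\ref{Sec:Geodesics} we find a point $w_k$ that has $\id,\phi,\dots,\phi^k$ among its closest points. In Section~\ref{Sec:pA} we check that $\phi$ is pseudo-Anosov. Section~\ref{Sec:Shadow} proves Theorem~\ref{Thm:Shadow} and is not used afterwards. Section~\ref{Sec:Axis} contains the standard comparison of quasi-axes with $\langle\phi\rangle$, and Section~\ref{Sec:Bound} proves Theorem~\ref{Thm:Main}. No result of \cite{RV} is used in the proofs.

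\section{Explicit geodesics}\label{Sec:Geodesics}

Fix $n\geq2$ from now on. Recall that the pure mapping class group of the four-times punctured sphere is freely generated by the Dehn twists about two curves with intersection number two \cite[Section 4.2]{FM}.

For $i\in\ZZ_5$, fill in the puncture $p_{2i+3}$, which is enclosed by both $\alpha_{i-1}$ and $\alpha_{i+1}$. These two curves become peripheral. The disjoint curves $\alpha_{i-2}$ and $\alpha_{i+2}$ become isotopic, and they meet $\alpha_i$ twice. Hence the forgetful map is a homomorphism $\pi_i$ from $\Map(S)$ to a free group $\langle x,y\rangle$, with
\begin{equation}\label{Eq:Forget}
\pi_i(a_i)=x,\qquad \pi_i(a_{i\pm1})=1,\qquad \pi_i(a_{i\pm2})=y .
\end{equation}
Let $h(f)$ be the sum, over $i\in\ZZ_5$, of the exponent sum of $x$ in $\pi_i(f)$. Then $h\colon\Map(S)\to\ZZ$ is a homomorphism and
\[
h(a_i)=1,\qquad h(s_{i,j})=n-1,\qquad h(\phi)=0 .
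\]

Write $f\preceq g$ if $f^{-1}g$ is a \emph{positive word}, meaning a possibly empty product of elements $s_{i,j}$, without inverses. This relation is transitive and invariant under left multiplication.

\begin{lemma}\label{Lem:Height}
For all $f,g\in\Map(S)$,
\[
d(f,g)\geq\frac{h(g)-h(f)}{n-1}.
\]
If $f\preceq g$, then equality holds, and every positive word for $f^{-1}g$ traces a geodesic from $f$ to $g$.
\end{lemma}

\begin{proof}
The inequality holds because $|h|\leq n-1$ on $\Sn$. If $f^{-1}g$ is a positive word of length $\ell$, then the right-hand side equals $\ell$, while $d(f,g)\leq\ell$.
\end{proof}

Define
\[
t=a_5^{\,n^2-1}\qquad\text{and}\qquad F(q)=n^5q+n^2+n .
\]
Since $t=s_{5,1}^{\,n}\,s_{1,5}$, we have $\id\preceq t$. The next lemma contains the one computation that we need.

\begin{lemma}\label{Lem:Telescope}
For every integer $q\geq0$ we have $t^q\preceq\phi\,t^{F(q)}$.
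\end{lemma}

\begin{proof}
Put $m_0=(n^2-1)q$ and
\[
m_1=nm_0+1,\qquad m_2=nm_1+1,\qquad m_3=nm_2-1,\qquad m_4=nm_3-1 .
\]
These integers are non-negative. Also $m_4=n^4m_0+(n+1)(n^2-1)$, so $nm_4=(n^2-1)F(q)$. Consecutive twists commute, so $s_{i+1,i}^{\,m}=a_i^{-m}a_{i+1}^{nm}$ for all $m\in\ZZ$. Therefore
\begin{equation}\label{Eq:Telescope}
\begin{aligned}
s_{1,5}^{m_0}\,s_{2,1}^{m_1}\,s_{3,2}^{m_2}\,s_{4,3}^{m_3}\,s_{5,4}^{m_4}
&=a_5^{-m_0}\,a_1^{nm_0-m_1}\,a_2^{nm_1-m_2}\,a_3^{nm_2-m_3}\,a_4^{nm_3-m_4}\,a_5^{nm_4}\\
&=t^{-q}\,\phi\,t^{F(q)} .
\end{aligned}
\end{equation}
The left-hand side is a positive word.
\end{proof}

For $k\geq0$, let $q_k=F^k(0)$ be the $k$-th iterate of $F$ at $0$, and set
\[
w_k=\phi^k\,t^{q_k},\qquad R_k=(n+1)\,q_k=n(n+1)^2\,\frac{n^{5k}-1}{n^5-1}.
\]
Since $n(n+1)^2\leq\frac94n^3<n^5$, we have
\begin{equation}\label{Eq:Radius}
k\leq R_k\leq n^{5k}.
\end{equation}

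\begin{proposition}\label{Prop:Closest}
We have $d(\phi^j,w_k)\geq R_k$ for all $j\in\ZZ$, with equality when $0\leq j\leq k$.
\end{proposition}

\begin{proof}
Because $h(\phi)=0$, we have $h(w_k)-h(\phi^j)=(n^2-1)q_k=(n-1)R_k$ for every $j$. Lemma~\ref{Lem:Height} gives the inequality. Next, Lemma~\ref{Lem:Telescope} with $q=q_j$, multiplied on the left by $\phi^j$, says that $w_j\preceq w_{j+1}$. Since $\id\preceq t$, for $0\leq j\leq k$ we obtain
\[
\phi^j\preceq\phi^j\,t^{q_j}=w_j\preceq w_k .
\]
Equality now follows from Lemma~\ref{Lem:Height}.
\end{proof}

\section{The pseudo-Anosov map $\phi$}\label{Sec:pA}

We use Thurston's construction in the following form (\cite{Th}, \cite[Theorem 14.1]{FM}; see also \cite{Pe}). If two multicurves together fill a surface, and $T_1,T_2$ are the products of the Dehn twists about their respective components, then $T_1^{-1}T_2$ is pseudo-Anosov.

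\begin{lemma}\label{Lem:pA}
The map $\phi$ is pseudo-Anosov, and $2k\leq\norm{\phi^k}\leq4k$ for all $k\geq0$.
\end{lemma}

\begin{proof}
The curves $\alpha_3,\alpha_1,\alpha_4,\alpha_2$ surround the successive arcs $[p_1,p_2]$, $[p_2,p_3]$, $[p_3,p_4]$, $[p_4,p_5]$. They cut $S$ into five once-punctured bigons, two quadrilaterals and a hexagon. Thus the multicurves $\alpha_1\cup\alpha_2$ and $\alpha_3\cup\alpha_4$ fill $S$, and $\phi=(a_1a_2)^{-1}(a_3a_4)$ is pseudo-Anosov.

The upper bound is clear. By \eqref{Eq:Forget}, the homomorphism $\pi_1$ sends each element of $\Sn$ to a power of $x$ or a power of $y$. It sends $\phi^k$ to $(x^{-1}y^2)^k$, which is not a product of fewer than $2k$ such powers.
\end{proof}

\section{A shadow that is not a quasi-geodesic}\label{Sec:Shadow}

\begin{proof}[Proof of Theorem~\ref{Thm:Shadow}]
The identity \eqref{Eq:Telescope} is also valid for $q<0$. In that case $F(q)$ and all the $m_i$ are negative, so it gives $\phi\,t^{F(q)}\preceq t^q$. Hence the elements $u_k=\phi^k\,t^{F^k(-1)}$ satisfy $u_{k+1}\preceq u_k$, and
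\[
u_k\preceq u_0=t^{-1}\preceq\id\preceq w_k .
\]
By Lemma~\ref{Lem:Height}, some geodesic from $u_k$ to $w_k$ passes through $\id$. Since $t$ fixes $\alpha_1$, the shadow of this geodesic starts and ends at $\phi^k(\alpha_1)$ and visits $\alpha_1$ on the way. As $\phi$ is pseudo-Anosov, the distance in $\CS$ between these two curves tends to infinity with $k$ \cite[Proposition 4.6]{MM1}. But a reparametrized $(K,C)$--quasi-geodesic with equal endpoints has diameter bounded in terms of $K$ and $C$.
\end{proof}

\section{Quasi-axes of $\phi$}\label{Sec:Axis}

Each quasi-axis lies at finite Hausdorff distance from $\langle\phi\rangle$, because some power of $\phi$ acts on both sets with finitely many orbits. The radii in Theorem~\ref{Thm:Main} are chosen before the quasi-axis, so we need a bound that serves for all quasi-axes at once.

For this purpose only, we use Behrstock's theorem that pseudo-Anosov elements are Morse \cite{Be}, in the form given in \cite[Definition 1 and Theorem 1.1]{DT}: \emph{for each $L\geq1$, there is $\delta(L)$ such that two $(L,L)$--quasi-geodesics with the same endpoints, both in $\langle\phi\rangle$, are at Hausdorff distance at most $\delta(L)$.} This property is invariant under quasi-isometries, so it holds in the pure mapping class group with the metric $d$. The deduction below is standard.

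\begin{lemma}\label{Lem:Axis}
There is an integer $\delta\geq0$, depending only on $n$, such that every quasi-axis $A$ of $\phi$ is at Hausdorff distance at most $\delta$ from $\langle\phi\rangle$.
\end{lemma}

\begin{proof}
Suppose that $\psi=\phi^m$ preserves $A$, where $m\geq1$. It has infinite order and acts freely, so it translates $A$. Let $g$ be a point of $A$ closest to $\id$. Then $\psi^jg$ is a point of $A$ closest to $\psi^j$. Form a path $\gamma_j$ from three geodesic segments with successive endpoints $\psi^{-j}$, $\psi^{-j}g$, $\psi^jg$, $\psi^j$, the middle one lying in $A$. Take $j$ so large that the middle segment has length $\ell\geq4\norm{g}$.

We claim that the subpath between any two vertices $u,v$ of $\gamma_j$ has length at most $3d(u,v)$. This is clear if they lie on the same segment. If $u$ is on an outer segment and $v$ is on the middle one, then the corner $c$ between them is a closest point of $A$ to $u$. So $d(u,c)\leq d(u,v)$, and hence $d(c,v)\leq2d(u,v)$. If $u$ and $v$ are on different outer segments, the length is at most $\ell+2\norm g\leq3(\ell-2\norm g)\leq3d(u,v)$.

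By the claim and Lemma~\ref{Lem:pA}, both $\gamma_j$ and $(\phi^i)_{|i|\leq mj}$ are $(4,4)$--quasi-geodesics. Their Hausdorff distance is therefore at most $\delta=\lceil\delta(4)\rceil$. As $j\to\infty$, the middle segments exhaust $A$ and the outer segments leave every bounded set. The lemma follows.
\end{proof}

\section{The logarithmic lower bound}\label{Sec:Bound}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The map $\phi$ is pseudo-Anosov by Lemma~\ref{Lem:pA}. With $\delta$ as in Lemma~\ref{Lem:Axis}, set
\[
E=d_1(2\delta+1)+d_2+\delta\qquad\text{and}\qquad r_k=R_k-\delta-1 .
\]
We consider only the indices $k>2E+\delta+1$; this range depends only on $n$, $d_1$ and $d_2$. By \eqref{Eq:Radius}, we have $0<r_k\leq n^{5k}$ and $r_k\to\infty$.

Let $A$ be a quasi-axis and let $\Proj$ be a $(d_1,d_2)$--projection to $A$. Each point of $A$ is within $\delta$ of $\langle\phi\rangle$. By Proposition~\ref{Prop:Closest}, its distance from $w_k$ is at least $R_k-\delta>r_k$. Thus $B(w_k,r_k)$ misses $A$.

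Now let $j\in\{0,k\}$. By Proposition~\ref{Prop:Closest}, a geodesic from $w_k$ to $\phi^j$ has length $R_k$. It therefore contains a point $f_j\in B(w_k,r_k)$ with $d(f_j,\phi^j)=\delta+1$. Choose $g_j\in A$ with $d(g_j,\phi^j)\leq\delta$. Then $d(f_j,g_j)\leq2\delta+1$, so
\[
d\big(\Proj(f_j),\phi^j\big)\leq d\big(\Proj(f_j),g_j\big)+\delta\leq E .
\]
Using Lemma~\ref{Lem:pA}, we conclude that
\[
d\big(\Proj(f_0),\Proj(f_k)\big)\geq\norm{\phi^k}-2E\geq2k-2E\geq k\geq\frac{\log r_k}{5\log n}.
\]
Renumbering the sequences to start at $1$ completes the proof.
\end{proof}

\end{document}
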